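# Ultrastrong coupling of a single photon to a magnetic vortex and its ultimate limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The gyration of a magnetic vortex has been predicted to couple strongly to microwave photons, with a coupling $g$ between $10^{-3}$ and $10^{-2}$ of the resonance frequency $\omega$. Here we determine how large $\eta=g/\omega$ can be. We solve the gyrotropic mode of a thin disc without assuming its profile, and we include the back-action of the superconductor. A resonator whose field is uniform over the disc is limited to $\eta<\sqrt3/2$, however small its mode volume. Every lumped superconducting resonator obeys
$$1+4\eta^2\le \frac{\pi r}{d_0\ln(1+2r/d_0)},$$
where $r$ is the disc radius and $d_0$ is the height of the gap housing the disc plus two London depths. A flat coil wound along the streamlines of the Meissner currents attains this bound asymptotically, prefactor included. The limit is independent of the magnetic material. Straight turns around a disc of radius 1 µm give $\eta\simeq0.5$. An ideal matched winding reaches deep strong coupling, $\eta>1$, at a radius of a few micrometres. All results are analytical and hold to leading order in the disc thickness.

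## I. Introduction

Magnetic solitons are small, robust objects with their own microwave dynamics. The simplest is the vortex that forms in a soft ferromagnetic disc [1]. Its core orbits the disc centre at a frequency set by the aspect ratio, with no need for a bias field [2,3]. This makes the vortex a natural partner for superconducting circuits.

Martínez-Pérez and Zueco showed that this gyrotropic mode can couple strongly to a single photon in a coplanar resonator [4]. They found couplings of a few MHz, or $\eta\sim10^{-3}$, which exceed the damping in CoFe but not in permalloy. They later treated other modes and a resonator of impedance $Z=1\ \Omega$ [5]. By the scaling $g\propto Z^{-1/2}$, this raises $\eta$ to about $10^{-2}$. Vortex-based spin sensing [6] and micromagnetic simulations that include the cavity [7] have followed. In these works the resonator enters through the field of the empty cavity.

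Saturated magnets have gone further. Strong coupling has been observed with individual microstructures [8,9]. Ultrastrong coupling, $\eta>0.1$, has been observed with extended films placed between or on superconductors [10,11]. Silaev explained the multilayer experiments and bounded their coupling [12]. We know of no corresponding result for a single soliton, nor of a bound that covers all resonator shapes.

Here we ask how strongly one vortex can couple to one photon. Rescaling the results of Refs. [4,5] cannot answer this. At large coupling the superconductor reshapes the gyrotropic mode, and the other modes of the disc screen the photon field. Below we include both effects, derive an upper limit, and construct a resonator that attains it.

## II. Results

### A. Vortex description

Consider a disc of radius $r$, thickness $t$ and saturation magnetization $M_s$ in the plane $z=0$, with cylindrical coordinates $(\rho,\varphi,z)$. Outside a core of radius $r_v$, the magnetization points along $\mathbf e_\varphi$. Any small in-plane deformation can be written as $\delta\mathbf m=(u/\rho)\,\mathbf e_\rho$. It carries the sheet charge
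$$\sigma=-M_st\,\rho^{-1}\partial_\rho u ,$$
where setting $u=0$ for $\rho>r$ includes the edge charges. A core displacement $\mathbf X$ fixes $u(0,\varphi)=\mathbf X\cdot\mathbf e_\varphi$. We leave $u$ otherwise free.

Our model has three ingredients.

1. The disc is thin, soft and much larger than its core. The energy of a small deformation is then the magnetostatic energy of $\sigma$.
2. The core obeys Thiele's equation with gyroconstant $G=2\pi M_st/\gamma$ [13], where $\gamma$ is the gyromagnetic ratio. The much faster spin waves follow adiabatically, so $u$ minimizes the energy at given $\mathbf X$.
3. The resonator is a superconducting inductor of arbitrary shape, described by London theory with penetration depth $\lambda$. A lumped capacitor $C$ closes its terminals. No other magnetic material is present.

The inequalities below are exact within this model. Corrections to the model are estimated in **Methods**.

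With the terminals open or shorted, the energy is $\frac12\mathbf X\cdot K\mathbf X$ and the core gyrates at $\sqrt{\det K}/G$. The stiffness matrix $K$ is given by (see **Methods**)
$$
\mathbf X\cdot K\mathbf X=\mu_0M_s^2t^2\,\max_{\mathbf H}\frac{\left[\oint\psi(\varphi)\,\mathbf X\cdot\mathbf e_\varphi\,d\varphi\right]^2}{W[\mathbf H]},\qquad
W[\mathbf H]=\int\left(|\mathbf H|^2+\lambda^2|\nabla\times\mathbf H|^2\right)d^3x .
\tag{1}
$$
The maximum runs over fields that satisfy two conditions. First, $\nabla\times\mathbf H$ is a current that the circuit allows. Second, on the disc $\mathbf H=-\nabla\psi$, with $\psi$ a function of $\varphi$ alone. Physically, the second condition says that the field exerts no torque outside the core. Equation (1) is in the spirit of the electrostatic analogy for soft films [14].

For an isolated disc, Eq. (1) can be solved in closed form:
$$
K_0=\frac{\mu_0M_s^2t^2}{r},\qquad \omega_0=\frac{\gamma\mu_0M_s}{2\pi}\,\frac tr,\qquad u=\frac2\pi\arccos\!\left(\frac\rho r\right)\mathbf X\cdot\mathbf e_\varphi .
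\tag{2}
$$
The usual two-vortex profile [2], $u\propto1-\rho^2/r^2$, gives a frequency about $10/9$ times higher, as expected of a trial function. As a consistency check, take the permalloy discs of Ref. [3], with $M_s=750$ kA/m and $t/r=0.020$, $0.036$ and $0.073$. Equation (2) gives 84, 153 and 305 MHz. The measured values are 83, 162 and 272 MHz.

### B. Quantization and vortex–photon coupling

Let $\Phi$ be the flux variable of the resonator and $Q$ the capacitor charge. The energy is quadratic in $\mathbf X$ and $\Phi$, so it can always be written as
$$
\mathcal H=\frac{Q^2}{2C}+\frac{(\Phi-\boldsymbol\beta\cdot\mathbf X)^2}{2L}+\frac12\mathbf X\cdot K_{\rm o}\mathbf X .
\tag{3}
$$
Here $L$ is the inductance with the core held fixed, and $K_{\rm o}$ is the stiffness with open terminals (no current). With shorted terminals ($\Phi=0$) the stiffness is $K_{\rm s}=K_{\rm o}+\boldsymbol\beta\boldsymbol\beta^{T}/L$. We define $\eta$ by
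$$
1+4\eta^2\equiv1+\frac{\boldsymbol\beta\cdot K_{\rm o}^{-1}\boldsymbol\beta}{L}=\max_{\mathbf X}\frac{\mathbf X\cdot K_{\rm s}\mathbf X}{\mathbf X\cdot K_{\rm o}\mathbf X},
\tag{4}
$$
where the last step is the Cauchy–Schwarz inequality. The same open/short comparison defines the coupling factor of a piezoelectric transducer [15].

The two components of $\mathbf X$ are conjugate, with a commutator of modulus $\hbar/G$. The vortex is thus an oscillator of frequency $\omega_G=\sqrt{\det K_{\rm o}}/G$, and its zero-point fluctuations obey $\langle(\boldsymbol\beta\cdot\mathbf X)^2\rangle=\frac12\hbar\omega_G\,\boldsymbol\beta\cdot K_{\rm o}^{-1}\boldsymbol\beta$. For the resonator, $\omega_c=(LC)^{-1/2}$ and $\langle\Phi^2\rangle=\frac12\hbar\omega_cL$. Equation (3) becomes the Hopfield Hamiltonian [16]
$$
\frac{\mathcal H}{\hbar}=\omega_ca^\dagger a+\omega_Ga_{\rm v}^\dagger a_{\rm v}+g(a+a^\dagger)(a_{\rm v}+a_{\rm v}^\dagger)+\frac{g^2}{\omega_c}(a_{\rm v}+a_{\rm v}^\dagger)^2,\qquad g=\eta\sqrt{\omega_c\omega_G}.
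\tag{5}
$$
At resonance $\eta=g/\omega_G$, the usual normalized coupling. The last term is negligible in the regime of Ref. [4], but must be kept here.

### C. Coupling to a uniform field

Suppose first that the resonator field is uniform over the disc and that the conductors do not screen the disc's stray field. Let $V_c=\mu_0\hbar\omega/2b_{\rm rms}^2$ be the mode volume of the empty resonator, where $\omega$ is its frequency and $b_{\rm rms}$ its vacuum field at the disc. Then (see **Methods**)
$$
\eta^2=\frac{r^3}{V_c+\frac43r^3}<\frac34 .
\tag{6}
$$
For $r=400$ nm and $b_{\rm rms}=5$ nT at 1 GHz, this gives $\eta\approx2\times10^{-3}$, the order of magnitude found numerically in Ref. [4].

The ceiling in Eq. (6) has a simple origin. The disc has a static polarizability $16r^3/3$, of which the gyrotropic mode carries exactly three quarters. The remaining $4r^3/3$ belongs to the spin waves, which load the resonator as an extra inductance. A uniform field therefore never reaches $\eta=1$.

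### D. The limit for an arbitrary resonator

We now allow any geometry. We assume only that the region $\rho<r$, $|z|<h/2$, which houses the disc, contains no conductor, and that the penetration depth is at least $\lambda$.

Extra allowed currents can only raise the maximum in Eq. (1). Hence $K_{\rm o}\ge K_0$, while $K_{\rm s}$ cannot exceed the stiffness of a fully shielded vortex. Bounding the latter (see **Methods**) gives
$$
\boxed{\;1+4\eta^2\le\frac{\pi r}{d_0\ln(1+2r/d_0)},\qquad d_0=h+2\lambda .\;}
\tag{7}
$$
No magnetic parameter appears. In particular, $\eta>1$ requires $r>3.1\,d_0$.

### E. A coil that attains the limit

The argument above also indicates the optimal resonator. It should shield the disc when shorted and be transparent when open. Both conditions are met by enclosing the disc in a superconducting box and cutting the box along the streamlines of its own Meissner currents. Winding along the contours of a stream function is a standard method of coil design [17].

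Take the cavity $\rho\le r_1$, $|z|\le h/2$, with $r_1\ge r$. The box consists of all outside points within a distance $s\le0.4\,r_1$ of this cavity. Cut it along $n+1$ equally spaced level surfaces of
$$
N(\rho,\varphi)=\min(\rho/r_0,\,1)\cos\varphi ,\qquad r_0\le r_1 ,
\tag{8}
$$
and connect the $n$ resulting turns in series. Seen from above, the turns are parallel for $\rho<r_0$ and radial beyond. For $r_0=r_1$ this is a flat solenoid with straight turns. For $r_0\ll r_1$ the field approaches $-\nabla\cos\varphi$, which drives the core without driving spin waves.

We work in the finely wound limit $n\to\infty$ with thin cuts. Leads and crossovers then carry a vanishing share of the inductance. In **Methods** we prove
$$
\boxed{\;1+4\eta^2\ge\frac{\pi r}{(1+\epsilon)\,D}\;}
\tag{9}
$$
with $d=h+2\lambda\coth(s/\lambda)$ and
$$
D=\frac{4\ln2}{3}\,r_0+d\left(1+\ln\frac{r_1}{r_0}\right)+\frac{\pi d^2}{8r_1},\qquad
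\epsilon=\frac{s^3}{4\pi\lambda^2r}\left[\frac32\ln\!\left(1+\frac{r^2}{h^2}\right)+\frac h{r_1}\right].
\tag{10}
$$
The term $\epsilon$ bounds the residual screening by the open coil, so that $\omega_0\le\omega_G\le(1+\epsilon)\,\omega_0$.

Now choose $r_1=r$ and $r_0=d$, and let $r\to\infty$. Then $\epsilon\to0$ and $D=d\,[\ln(r/d)+O(1)]$. Moreover, $d$ is arbitrarily close to $d_0$ for thick enough walls. The bounds (7) and (9) therefore meet, and the supremum over all resonators is
$$
\eta_{\max}=\frac12\sqrt{\frac{\pi r}{d_0\ln(r/d_0)}}\;\big[1+o(1)\big],\qquad r/d_0\to\infty .
\tag{11}
$$

Table I evaluates both bounds. For its parameters, the smallest radius that permits deep strong coupling lies between 0.88 and 2.3 µm.

**Table I.** Bounds on $\eta$ for $h=80$ nm, $\lambda=s=100$ nm and $r_1=r+50$ nm, so that $d=343$ nm and $d_0=280$ nm. Only the last column depends on the magnet, here CoFe with $M_s=1.9$ MA/m and $t=60$ nm. The first row has the dimensions of the largest disc of Ref. [4]. It is only indicative, because $t/r$ is not small: the frequency simulated there is 1.09 GHz.

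| $r$ (µm) | Straight turns, $r_0=r_1$ | Matched turns, $r_0=d$ | Any resonator | $\omega_0/2\pi$ (GHz) |
|---|---|---|---|---|
| 0.4 | ≥ 0.28 | ≥ 0.28 | ≤ 0.77 | 1.6 |
| 1 | ≥ 0.54 | ≥ 0.65 | ≤ 1.05 | 0.64 |
| 3 | ≥ 0.68 | ≥ 1.16 | ≤ 1.57 | 0.21 |
| 10 | ≥ 0.74 | ≥ 2.00 | ≤ 2.51 | 0.064 |

### F. Coupling spectroscopy

The normal modes of Eq. (5) satisfy
$$
\omega^4-\left[\omega_c^2+(1+4\eta^2)\,\omega_G^2\right]\omega^2+\omega_c^2\omega_G^2=0 .
\tag{12}
$$
At resonance, $\omega_\pm=\omega_G(\sqrt{1+\eta^2}\pm\eta)$, and the splitting is $2g$. For the 1 µm disc with $\eta=0.54$, we obtain $g/2\pi\approx0.35$ GHz and transmission peaks near 0.38 and 1.07 GHz. Their midpoint lies 14% above $\omega_G$, a shift that is absent in the rotating wave approximation.

The coupling can also be measured without a capacitor. By Eq. (4), shorting the coil raises the gyrotropic frequency by the factor $\sqrt{1+4\eta^2}$. If $g$ is defined relative to this shorted frequency, the normalized coupling is $\eta/\sqrt{1+4\eta^2}<1/2$. This is the convention behind the bound of Ref. [12], with which Eq. (11) is consistent.

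## III. Discussion

The straight coil around the 1 µm disc is the most practical case. It needs two superconducting layers joined at the rim, and the disc lies flat on the chip. Niobium ($\lambda=90$ nm) with a filling fraction of 0.8 has an effective penetration depth of about 100 nm, as used in Table I. A pitch of 160 nm gives 13 turns. For so few turns, Eq. (9) is an estimate and no longer a strict bound.

The coil and the spin waves contribute about $\mu_0\pi d\,(n/2)^2$ and $\mu_0(4r^3/3)(n/2r_1)^2$ to the inductance. Thus $L\sim0.1$ nH, $C\sim0.6$ nF and $Z\sim0.4\ \Omega$. A lead inductance $L_x$ multiplies $\eta^2$ by $L/(L+L_x)$, so a few pH are harmless. The impedance is comparable to that assumed in Ref. [5]. The gain in $\eta$, more than an order of magnitude, comes mainly from filling the mode volume with the disc.

This relaxes the choice of material. The vortex linewidth is $\Delta f_G=\alpha_{\rm v}\omega_G/\pi$, with $\alpha_{\rm v}=\alpha[1+\frac12\ln(r/r_v)]$ and $\alpha$ the Gilbert constant [18]. The strong coupling ratio of Ref. [4] is therefore $4g/2\pi\Delta f_G=2\eta/\alpha_{\rm v}$. We take $r=1$ µm, $r_v=10$ nm, $\eta=0.54$ and the damping constants used in Ref. [4].

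| Material | $\alpha$ | Ratio in Ref. [4] | Ratio with the straight coil |
|---|---|---|---|
| Permalloy | $8\times10^{-3}$ | 0.1 | about 40 |
| CoFe | $5\times10^{-4}$ | 3 | about 650 |

Several limitations remain.

- **Thickness.** Finite thickness lowers both stiffnesses in Eq. (4). Applying the correction estimated in **Methods** to $K_{\rm s}$ alone, which is pessimistic, lowers 0.54 to about 0.45 and 1.16 to about 1.07. We have not checked these estimates by simulation.
- **Fabrication.** Matched turns that are narrower than $\lambda$ at the rim must narrow to about 10 nm or less at the centre. The entries with $\eta>1$ show what is possible in principle and are not a ready design.
- **Pinning.** We have neglected core pinning, which matters more for the larger, softer discs.
- **Temperature.** The lower polariton at 0.38 GHz corresponds to 18 mK, so ground-state experiments need the lowest dilution temperatures or active cooling.

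## Conclusions

Within thin-disc micromagnetics and London theory, we have found the largest coupling between a vortex and a photon in a lumped superconducting resonator. It is given by Eq. (11) and depends only on the ratio of the disc radius to the magnetic gap. A uniform field saturates at $\eta=\sqrt3/2$, whereas a winding matched to the gyrotropic mode attains the limit. A flat solenoid already exceeds the normalized coupling of the original proposal by two orders of magnitude, and brings ordinary permalloy well into the strong coupling regime.

The ground state of Eq. (5) is an entangled state of photons and vortex motion [16], which could be probed by adding a qubit to the circuit. The open/short relation (4) does not rely on the vortex profile, so the same strategy may be useful for skyrmions and domain walls.

## Methods

### A. Variational formula for the stiffness

For given charges $\sigma$, the energy of the stray field and of the induced supercurrents is
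$$
E[\sigma]=\mu_0\max_{\mathbf H}\left\{\int\sigma\psi\,d^2x-\tfrac12W[\mathbf H]\right\}.
\tag{13}
$$
Here $\nabla\times\mathbf H$ is any allowed current, and $\psi$ is the potential of $\mathbf H$ on the disc. The current through the terminals is zero if they are open and unrestricted if they are shorted.

To verify Eq. (13), split $\mathbf H$ into a gradient and a solenoidal part, which are orthogonal in $W$. The gradient part yields the ordinary magnetostatic energy. The solenoidal part yields
$$\max_{\mathbf I}\left(-\mathbf f\cdot\mathbf I-\tfrac12\mathbf I\cdot\mathsf L\mathbf I\right)=\tfrac12\mathbf f\cdot\mathsf L^{-1}\mathbf f .$$
In this expression $\mathbf f$ collects the fluxes of the disc through the allowed current paths, and $\mathsf L$ is their inductance matrix, kinetic part included. This is the energy of the currents that keep every fluxoid at zero.

Equation (13) states that $E=\frac12\mu_0\|\sigma\|^2$, where $\|\sigma\|$ is the norm of the functional $\mathbf H\mapsto\int\sigma\psi$ on the Hilbert space with norm $W^{1/2}$. Minimizing at fixed $\mathbf X$ means finding the distance from $\sigma$ to the subspace of charges with $u(0,\varphi)=0$. By the projection theorem, this distance is the norm of $\sigma$ restricted to the fields annihilated by that subspace.

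For $u(0,\varphi)=0$, integration by parts gives $\int\sigma\psi=M_st\iint u\,\partial_\rho\psi\,d\rho\,d\varphi$. The annihilated fields are therefore those with $\partial_\rho\psi=0$. On them, a general $\sigma$ gives $\int\sigma\psi=M_st\oint\psi\,\mathbf X\cdot\mathbf e_\varphi\,d\varphi$. This proves Eq. (1).

From now on we take $\mathbf X$ along $y$, so that $\mathbf X\cdot\mathbf e_\varphi=X\cos\varphi$. Any admissible field with $\psi=\cos\varphi$ on the disc then gives
$$
K^{yy}\ge\pi^2\mu_0M_s^2t^2/W[\mathbf H].
\tag{14}
$$

### B. Isolated disc and uniform field

Without currents, $W$ is diagonal in the angular harmonics. The optimum in Eq. (1) is thus the harmonic extension of $\cos\varphi$ off the disc, a classical type of potential problem [19]. It reads
$$
\psi_0=\frac{\cos\varphi}{\rho}\left[\sqrt{\rho^2+z^2}-{\rm Re}\sqrt{\rho^2+(|z|-ir)^2}\right]
=\cos\varphi\int_0^\infty\frac{1-\cos kr}{k}\,J_1(k\rho)\,e^{-k|z|}\,dk .
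\tag{15}
$$
The integral form shows that $\psi_0$ is harmonic for $z\neq0$. The closed form shows that $\psi_0=\cos\varphi$ on the disc. It also shows that the charge $\sigma_0=-2\partial_z\psi_0|_{z=0^+}$ vanishes for $\rho>r$, and that for $\rho<r$
$$
\sigma_0=\frac{2r\cos\varphi}{\rho\sqrt{r^2-\rho^2}} .
$$
Hence $W=\int\sigma_0\psi_0=\pi^2r$, which gives $K_0$ and $\omega_0=K_0/G$. Integrating $\partial_\rho u\propto\rho\,\sigma_0$ gives the profile in Eq. (2).

Now add a non-screening resonator, for which $K_{\rm o}=K_0$. When it is shorted, it can supply the potential $cx$ on the disc at the cost $c^2V_c$. The remainder $\cos\varphi-cx$ must be extended harmonically. We use $\int\sigma_0\,x\,d^2x=2\pi r^2$ and the in-plane polarizability $16r^3/3$ of a conducting disc [20]. This gives
$$
W=\pi^2r-4\pi r^2c+\left(V_c+\tfrac{16}3r^3\right)c^2 .
$$
Minimizing over $c$ and using $1+4\eta^2=\pi^2r/W_{\min}$ yields Eq. (6).

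### C. Upper bound

Take any field admissible in Eq. (1), and let $v=\pi^{-1}\oint\psi\cos\varphi\,d\varphi$. We bound $W$ from below by discarding the region $\rho>r$, the component $H_\rho$, and all but the radial component of the curl.

On the cylinder of radius $\rho$, put $k=1/\rho$ and keep only the harmonics $H_\varphi=A(z)\sin\varphi$ and $H_z=B(z)\cos\varphi$. The other harmonics add non-negative terms. Then $A(0)=kv$ and
$$
W\ge\pi\int_0^r\rho\,d\rho\int dz\,\left[A^2+B^2+\lambda^2(kB+A')^2\right].
$$

In the gap $|z|<h/2$ there is no current, so $B=-A'/k$ and the integrand is $A^2+A'^2/k^2$. Outside the gap, minimizing over $B$ leaves $A^2+A'^2/\kappa^2$, with $\kappa^2=k^2+\lambda^{-2}$. The integral of this over $z>h/2$ is at least $A(h/2)^2/\kappa$.

The minimizer for $0<z<h/2$ is then $A\propto\cosh[\theta+k(h/2-z)]$, with $\tanh\theta=k/\kappa$, that is, $\sinh\theta=k\lambda$. Each half-line therefore contributes at least $kv^2\tanh(\theta+kh/2)$.

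Since $e^{2\theta+kh}\ge(1+2k\lambda)(1+kh)\ge1+kd_0$, we have $\tanh(\theta+kh/2)\ge d_0/(2\rho+d_0)$. Therefore
$$
W\ge\pi v^2\int_0^r\frac{2d_0\,d\rho}{2\rho+d_0}=\pi v^2d_0\ln(1+2r/d_0).
$$
The direction of $\mathbf X$ was arbitrary, so Eq. (1) gives $K_{\rm s}\le\pi\mu_0M_s^2t^2/[d_0\ln(1+2r/d_0)]$. Together with $K_{\rm o}\ge K_0$ and Eq. (4), this proves Eq. (7).

### D. Lower bound for the coil

In the finely wound limit, the allowed currents are divergence-free and tangent to the level surfaces of $N$. They can be written as $\mathbf J=\nabla N\times\nabla q$. The stream function $q$ vanishes on the outer surface of the box. On the inner surface it is a constant proportional to the terminal current.

Let $\zeta$ be the distance from the cavity. Throughout the box $\nabla\zeta\perp\nabla N$, because $\nabla\zeta$ is vertical for $\rho<r_1$ and $\nabla N$ is azimuthal for $\rho>r_1$.

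**Shorted terminals.** We use the trial field
$$
\mathbf H=-p\,\nabla N-\nabla\psi_1,\qquad
\psi_1=\max\!\left(1-\frac{|\mathbf x|}{r_0},\,0\right)\tan\frac\vartheta2\,\cos\varphi .
$$
Here $p=1$ in the cavity, $p=\sinh[(s-\zeta)/\lambda]/\sinh(s/\lambda)$ in the box, and $p=0$ outside. The angle $\vartheta\in[0,\pi/2]$ is measured from the nearer half of the $z$ axis. The curl of $\mathbf H$ is an allowed current, with $q=p$. On the disc the potential is $N+\psi_1=\cos\varphi$.

There are four contributions to $W$.

1. *The cross term* $2\int p\,\nabla N\cdot\nabla\psi_1$ vanishes. On the support of $\psi_1$, $\nabla N=\mathbf e_x/r_0$ and $p$ depends only on $z$, so the integrand is a total $x$ derivative.

2. *The field of $\psi_1$.* For $Y=\tan(\vartheta/2)\cos\varphi$, the integrals over the unit sphere are $\int Y^2=2\pi(2\ln2-1)$ and $\int|\nabla Y|^2=2\pi$. Each is multiplied by a radial integral equal to $r_0/3$. Hence $\int|\nabla\psi_1|^2=(4\pi\ln2/3)\,r_0$.

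3. *The winding for $\rho<r_1$.* The identity $p^2+\lambda^2p'^2=\lambda^2(pp')'$ gives $\int_0^s(p^2+\lambda^2p'^2)\,d\zeta=\lambda\coth(s/\lambda)\equiv\Lambda$. The $z$ integral is thus $h+2\Lambda=d$. The in-plane integral of $|\nabla N|^2$ is $\pi[1+\ln(r_1/r_0)]$.

4. *The rim, $\rho>r_1$.* The same identity gives $\int_0^s\zeta\,(p^2+\lambda^2p'^2)\,d\zeta=\lambda^2/2$. The side wall and its two rounded corners then contribute at most $(\pi/r_1)(h\Lambda+\pi\lambda^2/2)\le\pi^2d^2/8r_1$.

Adding these gives $W\le\pi D$. By Eq. (14), $K_{\rm s}^{yy}\ge K_0\,\pi r/D$.

**Open terminals.** Now $q$ vanishes on both surfaces of the box, and $\mathbf J=\nabla\times\mathbf T$ with $\mathbf T=-q\nabla N$ supported in the box. We have $|\mathbf J|\ge|\partial_\zeta q|\,|\nabla N|$, so we can apply the Poincaré inequality along $\zeta$.

The Poincaré constant is $s/\pi$ on the flat parts and at most $s/2.40$ in the rounded corners, where 2.40 is the first zero of $J_0$. On the rim, the additional weight $1/\rho$ varies by at most a factor $1+s/r_1\le1.4$. In the $L^2$ norm it follows that $\|\mathbf T\|\le\frac12s\,\|\mathbf J\|$.

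We take as trial charges those of the isolated disc, whose free stray field is $\mathbf H_0\propto\nabla\psi_0$. Since $\mathbf H-\mathbf T$ is a gradient, $\int\sigma\psi=\int\mathbf H_0\cdot(\mathbf H-\mathbf T)$. Maximizing Eq. (13) over $\mathbf H$ and $\mathbf T$ independently gives the upper bound
$$
\frac{E}{\mu_0}\le\frac12\|\mathbf H_0\|^2+\frac{s^2}{8\lambda^2}\int_{\rm box}H_{0N}^2\,d^3x ,
$$
where $H_{0N}$ is the component of $\mathbf H_0$ along $\nabla N$.

Normalize to $\mathbf H_0=-\nabla\psi_0$, so that $\|\mathbf H_0\|^2=\pi^2r$. By Eq. (15) and Parseval's theorem, the squared in-plane field integrated over a plane at height $|z|\ge h/2$ is
$$
\pi\int_0^\infty(1-\cos kr)^2e^{-2k|z|}\frac{dk}k=\pi\left[\ln\!\left(1+\frac{r^2}{4z^2}\right)-\frac14\ln\!\left(1+\frac{r^2}{z^2}\right)\right]\le\frac{3\pi}4\ln\!\left(1+\frac{r^2}{h^2}\right).
$$
The top and bottom layers, corners included, contribute at most $2s$ times this value. In the side wall $H_{0N}$ is azimuthal, and $|\psi_0|\le1$ by the maximum principle, so the wall contributes at most $\pi hs/r_1$.

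These estimates hold for any direction of $\mathbf X$. Hence $K_{\rm o}\le(1+\epsilon)K_0$, with $\epsilon$ given by Eq. (10). Combining both stiffness bounds with Eq. (4) proves Eq. (9).

### E. Corrections to the model

The following are order-of-magnitude estimates, not bounds. Numbers refer to the CoFe discs of Table I with $r_v=10$ nm.

*Thickness.* Imposing $\psi=\cos\varphi$ across the whole thickness adds about $\pi t\ln(\rho_{\max}/r_v)$ to $W$. Here $\rho_{\max}=r$ for the open coil and $\rho_{\max}=r_0$ for the shorted one. The relative corrections to $K_{\rm o}$ and $K_{\rm s}$ are about 9% and 21% for straight turns at $r=1$ µm. They are about 4% and 15% for matched turns at $r=3$ µm. Both vanish in the limit of Eq. (11).

*Exchange.* A rigid translation costs exchange energy only through a boundary term. The remaining deformation changes the stiffness by a relative amount of order $\ell^2/(td)$, up to logarithms. With the exchange length $\ell=3.4$ nm, this is below 1%. We have also dropped the interaction of the core's out-of-plane moment with the superconductor, which scales as $r_v^4$.

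*Adiabaticity.* The coil drives the first azimuthal spin waves, whose frequencies are of order $\gamma\mu_0M_s\sqrt{t/r}$. Motion at frequency $\omega$ also tilts the magnetization out of the plane, by $|\delta\dot{\mathbf m}|/\gamma\mu_0M_s$. Relative to the potential energy, the associated kinetic energy is about $(\omega/\omega_0)^2(t/4\pi r)\ln(r/r_v)$. At the upper polariton frequency this is below 10% for every coil in Table I.

## References

1. T. Shinjo *et al.*, Science **289**, 930 (2000).
2. K. Yu. Guslienko *et al.*, J. Appl. Phys. **91**, 8037 (2002); Phys. Rev. Lett. **96**, 067205 (2006).
3. V. Novosad *et al.*, Phys. Rev. B **72**, 024455 (2005).
4. M. J. Martínez-Pérez and D. Zueco, ACS Photonics **6**, 360 (2019); arXiv:1807.04075.
5. M. J. Martínez-Pérez and D. Zueco, New J. Phys. **21**, 115002 (2019).
6. C. A. González-Gutiérrez, D. García-Pons, D. Zueco and M. J. Martínez-Pérez, arXiv:2401.06549.
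7. S. Martínez-Losa del Rincón *et al.*, arXiv:2410.00966.
8. Y. Li *et al.*, Phys. Rev. Lett. **123**, 107701 (2019); J. T. Hou and L. Liu, *ibid.* **123**, 107702 (2019).
9. S. W. Kurfman *et al.*, arXiv:2604.28145.
10. I. A. Golovchanskiy *et al.*, Sci. Adv. **7**, eabe8638 (2021); Phys. Rev. Applied **16**, 034029 (2021).
11. A. Ghirri *et al.*, Phys. Rev. Applied **20**, 024039 (2023).
12. M. Silaev, arXiv:2211.00462.
13. A. A. Thiele, Phys. Rev. Lett. **30**, 230 (1973); D. L. Huber, Phys. Rev. B **26**, 3758 (1982).
14. P. Bryant and H. Suhl, Appl. Phys. Lett. **54**, 2224 (1989); A. DeSimone, R. V. Kohn, S. Müller and F. Otto, Commun. Pure Appl. Math. **55**, 1408 (2002).
15. W. P. Mason, *Piezoelectric Crystals and Their Application to Ultrasonics* (Van Nostrand, 1950).
16. J. J. Hopfield, Phys. Rev. **112**, 1555 (1958); C. Ciuti, G. Bastard and I. Carusotto, Phys. Rev. B **72**, 115303 (2005).
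17. R. Turner, J. Phys. D **19**, L147 (1986).
18. K. Yu. Guslienko, Appl. Phys. Lett. **89**, 022510 (2006).
19. E. T. Copson, Proc. Edinburgh Math. Soc. **8**, 14 (1947).
20. L. D. Landau and E. M. Lifshitz, *Electrodynamics of Continuous Media*, §4.
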